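\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}

\begin{document}

\title[Recovering the logarithm from entropy-constrained sets]
{Recovering the logarithm from entropy-constrained sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blakaj and Wolf proved that in dimension $d\geq 3$ the non-extremal level sets
of the von Neumann entropy are nowhere semialgebraic. We give a short
elementary proof of their theorem. Near any of its points, a level set meets a
suitable plane in the graph of a function $z(t)$, and an explicit formula
expresses $\ln t$ rationally through $t,z,z',z''$. A semialgebraic piece of the
level set would therefore make the logarithm algebraic. The argument treats
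singular and degenerate states like all others and needs nothing about
semialgebraic sets beyond their definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Polynomial conditions on finite-dimensional quantum systems define
\emph{semialgebraic sets}, and by the Tarski--Seidenberg theorem \cite{BCR}
they still do so after quantification over an ancilla of fixed size. Proving
that a set of states is not semialgebraic thus excludes all descriptions of
this kind at once. Blakaj and Wolf \cite[Thm.3]{BW} did this for every open
piece of a non-extremal entropy level set in dimension $d\geq3$. The purpose of
this note is to simplify the proof.

Catalysis illustrates what the theorem is good for. The states that can be
approximately reached from a given one by unitaries and a catalyst of fixed
dimension form a semialgebraic set. If the dimension is unrestricted, they are
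instead described by an entropy inequality \cite{Boes,Wilming}. As observed in
\cite{BW}, no fixed dimension can then suffice in general.

One would like to say that the theorem holds simply because the logarithm is
not algebraic. The case $d=2$ shows that something is missing here: fixing the
entropy of a qubit gives a sphere in the Bloch ball, which retains no trace of
the logarithm. We supply the missing step. As soon as three eigenvalues can
vary, the logarithm can be computed from an arbitrarily small piece of a single
level set, by Eq.(\ref{eq:log}) below.

The proof in \cite{BW} passes to generic states, constructs a diagonalizing
algebraic diffeomorphism, and shows that the Gauss map of a Nash manifold is a
Nash map. It then continues a quotient of logarithms into the complex plane and
obtains infinitely many branches from an irrationality argument. None of these
steps is needed here. We do keep two ingredients of that proof: the curve along
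which only three eigenvalues vary, and the twice differentiated entropy
constraint. The latter serves in \cite[Lem.6]{BW} to show that the curve is not
straight. We solve it for the logarithm instead.

Eliminating logarithms by differentiation is a classical device from
Liouville's theory of integration, see \cite{Rosenlicht}. Restriction to a
low-dimensional slice is standard as well, and was recently applied to quantum
correlations in \cite{GJL}. A related transcendence result for logarithmic
Voronoi cells appears in \cite{Alexandr}. The results of \cite{BW} were
extended to further entropic quantities by Blakaj and Manai \cite{BM}, see also
the thesis \cite{Thesis}. We were unable to consult the full texts of these
last two works. Our step-by-step comparison is therefore with \cite{BW}, and we
claim no priority for the idea of using a second derivative.

\section{Preliminaries}\label{sec:prelim}

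We write $H_d$ for the real vector space of Hermitian $d\times d$ matrices and
$S(\rho):=-\tr{\rho\ln\rho}$ for the entropy of a density matrix, with
$0\ln0:=0$. A subset of a finite-dimensional real vector space is
\emph{semialgebraic} if it is a finite Boolean combination of sets $\{p=0\}$
and $\{p>0\}$ with real polynomials $p$. It is immediate that finite
intersections and preimages under affine maps preserve this property.

Throughout, $I$ is a non-empty open interval. A real analytic function
$f:I\to\R$ is \emph{algebraic} if $p(t,f(t))=0$ on $I$ for some non-zero
$p\in\R[t,s]$. We need three textbook facts, whose proofs we include.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item An analytic function $f:I\to\R$ whose graph lies in the boundary of a
semialgebraic set $T\subseteq\R^2$ is algebraic.
\item Sums, products, quotients (with non-vanishing denominator) and
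derivatives of algebraic functions on $I$ are algebraic.
\item The logarithm is not algebraic on any $I\subseteq(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $p$ be the product of the non-zero polynomials in a description of
$T$. Near a point where $p\neq0$ all of them have constant sign, so that this
point is not on the boundary of $T$. Hence $p$ vanishes on the graph.

(2): The analytic functions on $I$ form an integral domain. In its field of
fractions, as in any extension field of $\R(t)$, the elements algebraic over
$\R(t)$ form a subfield. If $p(t,f)=0$ with $p\neq0$ of minimal degree in $s$,
then $\partial_sp(t,f)$ is not the zero function. So
$f'=-\partial_tp(t,f)/\partial_sp(t,f)$ lies in this subfield, too.

(3): Suppose that $\sum_{j=0}^m a_j(\ln t)\,t^j=0$ on $I$, with polynomials
$a_j$ and $a_m\neq0$. Then $\sum_{j=0}^m a_j(u)e^{(j-m)u}$ vanishes on an
interval and hence, being analytic, on $\R$. This forces $a_m(u)\to0$ as
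$u\to\infty$, which is impossible for a non-zero polynomial.
\end{proof}

\section{A formula for the logarithm}\label{sec:formula}

In this section we look at three positive numbers that vary while their sum and
their contribution to the entropy stay fixed. One of the three is used as the
parameter.

\begin{theorem}\label{thm:formula}
Let $x,z$ be positive analytic functions of $t\in I\subseteq(0,\infty)$ with
\begin{equation}\label{eq:constraints}
x+t+z=w,\qquad x\ln x+t\ln t+z\ln z=C
\end{equation}
for constants $w,C$. Then $z''$ has no zeros and
\begin{equation}\label{eq:log}
w\ln t=C+\frac{xz'-zx'}{z''}
\left(\frac{(x')^2}{x}+\frac1t+\frac{(z')^2}{z}\right).
\end{equation}
In particular, $z$ is not algebraic.
\end{theorem}

\begin{proof}
The first constraint gives $x'+1+z'=0$ and $x''=-z''$. Put $L:=\ln x-\ln z$.
Differentiating the second constraint once and twice yields
\begin{gather}
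x'\ln x+\ln t+z'\ln z=0,\label{eq:first}\\
z''L=\frac{(x')^2}{x}+\frac1t+\frac{(z')^2}{z}.\label{eq:second}
\end{gather}
The right-hand side of Eq.(\ref{eq:second}) is positive, so $z''$ has no zeros.
Eliminating either $x'$ or $z'$ from Eq.(\ref{eq:first}), we get
$$\ln x=\ln t-z'L,\qquad \ln z=\ln t+x'L.$$
With these, the second constraint becomes $w\ln t=C+(xz'-zx')L$. Inserting $L$
from Eq.(\ref{eq:second}) proves Eq.(\ref{eq:log}).

If $z$ were algebraic, then by Lem.\ref{lem:basic}(2) so would be $x=w-t-z$ and
the right-hand side of Eq.(\ref{eq:log}). Since $w>0$, this contradicts
Lem.\ref{lem:basic}(3).
\end{proof}

\section{No piece of an entropy level set is semialgebraic}\label{sec:main}

To obtain the theorem of Blakaj and Wolf, it remains to find a curve as in
Thm.\ref{thm:formula} close to any given state.

\begin{theorem}[{\cite[Thm.3]{BW}}]\label{thm:main}
Let $d\geq3$, $0<c<\ln d$ and
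$$\mathcal S:=\{\rho\in H_d\;|\;\rho\geq0,\ \tr{\rho}=1,\ S(\rho)=c\}.$$
If $V\subseteq H_d$ is open and meets $\mathcal S$, then $\mathcal S\cap V$ is
not semialgebraic.
\end{theorem}

\emph{Remark:} A different base of the logarithm only rescales $c$.

\begin{proof}
Let $\rho\in\mathcal S\cap V$ have eigenvalues
$\lambda_1\geq\ldots\geq\lambda_d\geq0$. As $\rho$ is neither pure nor
maximally mixed, $\lambda_2>0$ and $\lambda_1>\lambda_d$. Set
$w:=\lambda_1+\lambda_2+\lambda_d$ and define, in a fixed eigenbasis of $\rho$,
the affine map $A:\R^2\to H_d$,
$$A(t,z):=\mathrm{diag}(x,t,\lambda_3,\ldots,\lambda_{d-1},z),
\qquad x:=w-t-z.$$
For $d=3$ this means $\mathrm{diag}(x,t,z)$. Since
$A(\lambda_2,\lambda_d)=\rho$, there is an $\epsilon>0$ such that $t>0$, $x>z$
and $A(t,z)\in V$ hold on the square
$[\lambda_2-\epsilon,\lambda_2]\times[\lambda_d,\lambda_d+\epsilon]$. There,
$A(t,z)$ is a density matrix, and its entropy $F(t,z)$ is continuous with
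$$\partial_tF=\ln\frac xt,\qquad\text{and}\qquad
\partial_zF=\ln\frac xz>0\quad\text{for }z>0.$$

We start from the corner, where $F(\lambda_2,\lambda_d)=c$. Raising $z$
strictly increases $F$. Lowering $t$ along the edge $z=\lambda_d$ strictly
decreases $F$, because then $x>\lambda_1\geq\lambda_2>t$. By continuity, there
is thus an interval $I=(\lambda_2-\delta,\lambda_2)$ with
$0<\delta\leq\epsilon$ such that
$$F(t,\lambda_d)<c<F(t,\lambda_d+\epsilon)\qquad\text{for all }t\in I.$$
So for each $t\in I$ exactly one $z(t)\in J:=(\lambda_d,\lambda_d+\epsilon)$
solves $F(t,z(t))=c$. As $F$ is analytic on $I\times J$ with $\partial_zF>0$,
the implicit function theorem shows that $z(t)$ is analytic. Its graph is
\begin{equation}\label{eq:graph}
T:=(I\times J)\cap A^{-1}(\mathcal S\cap V).
\end{equation}

Suppose that $\mathcal S\cap V$ is semialgebraic. Then so is $T$. A graph has
empty interior and hence lies in its own boundary, so $z(t)$ is algebraic by
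Lem.\ref{lem:basic}(1). But the positive functions $z(t)$ and $x(t)=w-t-z(t)$
satisfy Eq.(\ref{eq:constraints}), since the entropy and all other eigenvalues
are constant. This contradicts Thm.\ref{thm:formula}.
\end{proof}

The two variants noted in \cite{BW} come out of the same proof. For the Shannon
entropy, read $A(t,z)$ as a probability vector. For a constraint $<c$,
$\leq c$, $>c$ or $\geq c$, with $V$ still meeting the level set,
Eq.(\ref{eq:graph}) becomes the part of $I\times J$ below or above the graph.
Its boundary contains the graph, so that Lem.\ref{lem:basic}(1) applies again.

\section{Additional constraints}\label{sec:constraints}

The Gauss map is used a second time in \cite[Thm.4]{BW}, to allow for a further
constraint. The result on the relative entropy \cite[Cor.1]{BW} is then deduced
from this extension. We show that the extension already follows from the
statement of Thm.\ref{thm:main}. Only here do we use the Tarski--Seidenberg
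theorem, which says that coordinate projections of semialgebraic sets are
semialgebraic \cite[Sec.2.2]{BCR}. Gradients and balls refer to the
Hilbert--Schmidt inner product.

\begin{corollary}[{cf.\ \cite[Thm.4]{BW}}]
In the setting of Thm.\ref{thm:main}, let $\rho\in\mathcal S\cap V$ and
$h\in C^1(V,\R)$ satisfy $[\rho,\nabla h(\rho)]\neq0$. Then
$\mathcal T:=\{\tau\in\mathcal S\cap V\;|\;h(\tau)=h(\rho)\}$ is not
semialgebraic.
\end{corollary}

\begin{proof}
Put $K:=i[\rho,\nabla h(\rho)]\in H_d$ and
$\tau_\theta:=e^{i\theta K}\tau e^{-i\theta K}$. The derivative of
$h(\rho_\theta)$ at $\theta=0$ is $\tr{K^2}>0$. Hence there is an $\eta>0$ such
that
$$h(\tau_{-\eta})<h(\rho)<h(\tau_\eta)\qquad\text{and}\qquad
\tau_\theta\in V\ \text{ for all }|\theta|\leq\eta$$
hold for $\tau=\rho$, and by continuity for all $\tau$ in an open ball $B$
around $\rho$. The intermediate value theorem and the unitary invariance of
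$\mathcal S$ give
$$\mathcal S\cap B=\{\tau\in B\;|\;U\tau U^*\in\mathcal T
\text{ for some unitary }U\}.$$
If $\mathcal T$ were semialgebraic, Tarski--Seidenberg would make
$\mathcal S\cap B$ semialgebraic, contrary to Thm.\ref{thm:main}.
\end{proof}

\appendix
\section{A variant without derivatives}\label{app:loop}

This appendix is not used above. It shows that the idea of \cite{BW} to exploit
the branches of the logarithm also gives a brief proof of the last claim of
Thm.\ref{thm:formula}, if it is applied to the constraint itself instead of the
Gauss map.

Suppose that $p(t,z(t))=0$ with $p\neq0$, and let $q(t,s)$ be the product of
the distinct irreducible factors of $s\,(w-t-s)\,p(t,s)$. For $t\in I$, the
numbers $0$, $w-t$ and $z(t)$ are three different roots of $q(t,\cdot)$. Since
$q$ is square-free, its leading coefficient and its discriminant with respect
to $s$ are non-zero polynomials in $t$. Choose $r\in I$ so that neither has a
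zero on the complex circle $|t|=r$.

Along this circle the roots of $q(t,\cdot)$ stay simple. They therefore
continue analytically without meeting, and each turn permutes them. In
particular, $z$ and $x=w-t-z$ never vanish, and after some number $N\geq1$ of
turns they return to their initial germs. Meanwhile, $\ln x$, $\ln t$ and
$\ln z$ have gained $2\pi ik$, $2\pi iN$ and $2\pi il$ with integers $k,l$. As
Eq.(\ref{eq:constraints}) persists under continuation,
$$0=kx+Nt+lz=kw+(N-k)\,t+(l-k)\,z\qquad\text{near }t=r.$$
If $l=k$, then $k=N$ and $Nw=0$, which is false. So $z$ and $x$ are affine in
$t$ near $r$. But then $x\ln x+t\ln t+z\ln z$ is strictly convex for real $t$
near $r$ and cannot be constant.

\end{document}
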